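\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{a4wide,mathtools,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}
\title{The Admissible Pre-histories of State-dependent Delay Equations on $H^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract} The $H^1$-theory of state-dependent delay equations requires Lipschitz continuous pre-histories. We replace this requirement by a necessary and sufficient condition. For a given pre-history, three statements are equivalent: every equation with Lipschitz data and initial delay shorter than the history interval has a solution; no such equation has two solutions; the local moduli of continuity $\omega$ of the pre-history satisfy $\int_0 s\,\omega(s)^{-2}\d s=\infty$. In particular, all pre-histories in $H^{3/2}$ are admissible, the exponent $3/2$ is optimal, and Peano's theorem fails for scalar equations with a log-Lipschitz pre-history. For general functional differential equations we obtain a corresponding sharp criterion, which weighs the growth of the Lipschitz constants against the tails of the derivative of the pre-history. Both criteria are proved on $W^{1,p}$ for all $1\le p<\infty$.
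\end{abstract}

\noindent\textbf{Keywords} State-dependent delay, Osgood condition, failure of Peano's theorem\\
\textbf{MSC2020} Primary 34K05, Secondary 34K43, 34A12

\tableofcontents

\section{Introduction}

In an equation with state-dependent delay, the solution selects the point at which its own past is evaluated. The regularity of the initial datum therefore becomes part of the regularity of the right-hand side. This paper determines how much regularity is needed.

Fix $h,T>0$ and $1\le p<\infty$. We endow $W\coloneqq W^{1,p}(-h,0;\R^n)$ with the norm $\|\psi\|\coloneqq|\psi(0)|+\|\psi'\|_{L_p}$, which is equivalent to the usual one. The case of main interest is $p=2$, where $W=H^1$. With $x_t(s)\coloneqq x(t+s)$, consider
\begin{equation}\label{eq:sdd}
\begin{cases}x'(t)=g(t,x(t),x(t+r(x_t))),&t\in(0,T),\\ x_0=\phi\in W,\end{cases}
\end{equation}
under the following hypotheses.
\begin{enumerate}
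\item[(H1)] $g\colon[0,T]\times\R^n\times\R^n\to\R^n$ is continuous, and Lipschitz continuous in the last two variables, uniformly in the first.
\item[(H2)] $r\colon W\to[-h,0]$ is Lipschitz continuous.
\end{enumerate}
For $p=2$, Frohberg and Waurick \cite[Theorem 4.1]{FW} proved that \eqref{eq:sdd} has a unique solution if $\phi$ is Lipschitz continuous, and they showed that uniqueness fails for some $\phi\in H^1$. There is room between these two statements. If two solutions have $H^1$-distance $D(t)$ up to time $t$, then their delayed arguments differ by $O(D)$. If $\phi$ has modulus of continuity $\omega$, this gives $(D^2)'\le C\omega(D)^2$, which forces $D=0$ as soon as $\int_0s\,\omega(s)^{-2}\d s=\infty$.

Earlier work falls into three groups:
\begin{enumerate}
\item[(i)] theories for Lipschitz continuous or $C^1$ pre-histories \cite{D63,MNP94,HT97,Wa03,N18},
\item[(ii)] the $H^1$-theory of \cite{FW} and its extensions \cite{AW24,AW25,A26}, and
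\item[(iii)] results for merely continuous pre-histories \cite{W70,W74,R09,R26}.
\end{enumerate}
In (i) and (ii), a bound on the derivative provides a Lipschitz estimate for the evaluation at the delayed argument. The extensions in (ii) cover continuous dependence, Hilbert space valued equations and partial differential equations, and they retain the Lipschitz condition on the pre-history. The uniqueness results in (iii) restrict the equation instead: the delayed argument is strictly monotone \cite{W74,R26}, or the delay ignores the recent past \cite{R09}. Examples of non-uniqueness with H\"older continuous pre-histories can be found in \cite{W70,R26}.

We keep the equation general. A \textbf{modulus} is a continuous non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We call it \textbf{$p$-Osgood} if
\[
\int_0^1\frac{s^{p-1}}{\omega(s)^p}\d s=\infty\qquad(1/0\coloneqq\infty).
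\]
Let $x$ be continuous on a compact interval $I$. For a compact subinterval $U$ put
\[
\omega_{x,U}(s)\coloneqq\max\{|x(u)-x(v)|;\ u,v\in U,\ |u-v|\le s\}.
\]
We call $a\in I$ an \textbf{Osgood point} of $x$ if $\omega_{x,[a-\eps,a+\eps]\cap I}$ is $p$-Osgood for some $\eps>0$.

\begin{thm}\label{thm:A}
For $\phi\in W$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every $a\in(-h,0]$ is an Osgood point of $\phi$.
\item[(ii)] For all $g,r$ with (H1), (H2) and $r(\phi)>-h$, problem \eqref{eq:sdd} has at least one solution in $W^{1,p}(-h,T;\R^n)$.
\item[(iii)] For all $g,r$ with (H1), (H2) and $r(\phi)>-h$, problem \eqref{eq:sdd} has at most one solution in $W^{1,p}(-h,T;\R^n)$.
\end{enumerate}
If (i) holds and $-h$ is an Osgood point as well, then there is exactly one solution also when $r(\phi)=-h$.
\end{thm}

The last sentence contains \cite[Theorem 4.1]{FW}. The condition $r(\phi)>-h$ can always be arranged by enlarging $h$ and extending $\phi$ by a constant. We also prove continuous dependence. For $p=2$, the theorem applies to every $\phi\in H^{3/2}$, whereas both existence and uniqueness can fail for a log-Lipschitz $\phi\in\bigcap_{q<3/2}H^q$.

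The second result concerns the functional differential equation
\begin{equation}\label{eq:fde}
x'(t)=G(t,x_t),\qquad x_0=\phi.
\end{equation}
Let $V_\beta\coloneqq\{\psi\in W;\|\psi'\|_\infty\le\beta\}$. For a non-decreasing $L\colon[0,\infty)\to[1,\infty)$, let $\mathcal G_L$ be the set of continuous $G\colon[0,T]\times W\to\R^n$ such that, for some constant $C_G$,
\[
|G(t,\psi)-G(t,\chi)|\le C_GL(\beta)\|\psi-\chi\|\qquad(t\in[0,T],\ \beta\ge0,\ \psi,\chi\in V_\beta).
\]
For $p=2$, the union of all $\mathcal G_L$ is the class for which \cite[Theorem 1.1]{FW} gives local existence and uniqueness from Lipschitz pre-histories. For $\phi\in W$, or a restriction of it to a subinterval, put
\[
d_\phi(\beta)\coloneqq\|(|\phi'|-\beta)_+\|_{L_p},\qquad
\beta_\phi(s)\coloneqq\min\{\beta\ge0;d_\phi(\beta)\le s\}\quad(s>0),
\]
\[
\Omega_\phi(s)\coloneqq\int_0^sL(\beta_\phi(u))\d u\in[0,\infty].
\]
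We call $\phi$ \textbf{$L$-admissible} if $\Omega_\phi$ is finite and $p$-Osgood.

\begin{thm}\label{thm:B}
Let $\phi\in W$ and let $L$ be as above.
\begin{enumerate}
\item[(a)] Let $\phi$ be $L$-admissible and $G\in\mathcal G_L$. Then \eqref{eq:fde} has a unique maximal solution. Either it exists on $[-h,T]$, or it exists on $[-h,T_*)$ for some $T_*\in(0,T]$ and its derivative is unbounded on $(0,T_*)$.
\item[(b)] Suppose that $\phi|_{[a,0]}$ is not $L$-admissible for some $a\in(-h,0)$. Then there is $G\in\mathcal G_L$ for which \eqref{eq:fde} has no solution on any $[-h,T_1]$ with $T_1>0$. There is also $G\in\mathcal G_L$ for which it has two solutions on $[-h,T]$.
\end{enumerate}
\end{thm}

Lipschitz functions are $L$-admissible, since $\beta_\phi$ is bounded for them. For every $L$ there are further $L$-admissible functions, so (a) improves \cite[Theorem 1.1]{FW} for each right-hand side covered there. The hypotheses of (a) and (b) are complementary whenever $\phi$ is Lipschitz near $-h$; see Remark \ref{rem:B}.

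The positive results combine Osgood's argument \cite{O98} with Euler polygons in sets of prolongations, a notion we take from Nishiguchi \cite{N18}. Balancing the tails of $\phi'$ against $L$ is in the spirit of Yudovich \cite{Y95}. The $2$-Osgood integral is familiar from stochastic differential equations \cite{WY71}.

The main work lies in the non-existence statements. Peano's theorem fails in infinite-dimensional Banach spaces \cite{Di50,G75}, and Shkarin \cite{S03} showed that in many of them it fails for any prescribed modulus violating Osgood's condition. Here, however, the state may be scalar and the pre-history is prescribed. The only source of non-compactness is the oscillation of $x'$. We use this oscillation to store a finitely supported sequence. On time intervals accumulating from the right, the delay functional reads the sequence stored on the preceding interval and writes a rescaled copy, from time to time adding a large entry. A solution would then store a sequence with infinitely many entries of size at least one. This final contradiction resembles Dieudonn\'e's example in $c_0$ \cite{Di50}. The storage uses shifted grids with safety margins, as in the padded random partitions of metric geometry; see \cite{LN05}.

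Section \ref{sec:pre} contains an abstract existence and uniqueness principle, and Section \ref{sec:key} the estimates needed to apply it. The construction behind the counterexamples is given in Section \ref{sec:rule}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:sdd} and \ref{sec:fde}. Applications, comments and a conclusion follow in Sections \ref{sec:app}--\ref{sec:con}.

\section{Prerequisites and an Osgood principle}\label{sec:pre}

Let $G\colon[0,T]\times W\to\R^n$ be continuous. A \textbf{solution} of \eqref{eq:fde} on $[-h,T_1]$ is a function $x\in W^{1,p}(-h,T_1;\R^n)$ with $x_0=\phi$ that satisfies the equation almost everywhere on $(0,T_1)$. Translations are continuous in $L_p$, so $t\mapsto x_t\in W$ is continuous. Hence solutions are continuously differentiable on $[0,T_1]$.

For $\psi\in W$ and $M,\tau>0$ we consider the set of \textbf{prolongations}
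\[
\cP(\psi,M,\tau)\coloneqq\{x\in W^{1,p}(-h,\tau;\R^n);\ x_0=\psi,\ |x'|\le M\text{ a.e.\ on }(0,\tau)\}.
\]
For $x,y$ in this set and $t\le\min\{1,\tau\}$ we have $\|x_t-y_t\|\le2\|x'-y'\|_{L_p(0,t)}$. Taking for $y$ the constant prolongation, we see that
\begin{equation}\label{eq:unif}
x_t\to\psi\quad\text{as }t\to0,\text{ uniformly in }x\in\cP(\psi,M,\tau).
\end{equation}

\begin{lem}\label{lem:osg}
Let $\Omega$ be a $p$-Osgood modulus that is positive on $(0,\infty)$, and let $C,\tau,\eta>0$. There is $\eps>0$ such that every continuous $D\colon[0,\tau]\to[0,\infty)$ with
$D(t)^p\le\eps^p+C\int_0^t\Omega(D(s))^p\d s$ for all $t$ satisfies $D\le\eta$.
\end{lem}
\begin{proof}
Denote the right-hand side by $E(t)^p$. Then $pE^{p-1}E'\le C\Omega(E)^p$, and therefore $\int_\eps^{E(t)}ps^{p-1}\Omega(s)^{-p}\d s\le C\tau$. Choose $\eps$ so small that the integral from $\eps$ to $\eta$ exceeds $C\tau$.
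\end{proof}

We say that $G$ satisfies \textbf{(O) at $(t_0,\psi)$} if for every $M>0$ there are $\tau\in(0,T-t_0]$ and a modulus $\Omega$ as in Lemma \ref{lem:osg} such that
\[
|G(t_0+t,x_t)-G(t_0+t,y_t)|\le\Omega(\|x'-y'\|_{L_p(0,t)})\qquad(x,y\in\cP(\psi,M,\tau),\ 0\le t\le\tau).
\]

\begin{thm}\label{thm:abs}
Suppose that (O) holds at $(0,\phi)$, and at $(t_0,x_{t_0})$ whenever $0<t_0<T$ and $x$ solves \eqref{eq:fde} on $[-h,t_0]$. Then the conclusion of Theorem \ref{thm:B}(a) holds.
\end{thm}
\begin{proof}
Let $M\coloneqq|G(0,\phi)|+1$ and take $\tau,\Omega$ from (O). By \eqref{eq:unif} we may decrease $\tau$ so that $|G(t,x_t)|\le M$ for all $x\in\cP\coloneqq\cP(\phi,M,\tau)$ and $t\le\tau$.

Given $\eps>0$, we construct a polygon, starting from $\phi$ at time $0$. If $x$ is defined up to time $t_i<\tau$, continue it with slope $v_i\coloneqq G(t_i,x_{t_i})$ up to the first time $t_{i+1}$ at which $|G(t,x_t)-v_i|=\eps$ or $t=\tau$. This process reaches $\tau$ after finitely many steps. Otherwise $x$ would extend to an element of $\cP$, and $(v_i)$ would converge by continuity, although $|v_{i+1}-v_i|=\eps$ for all $i$. We obtain $x^\eps\in\cP$ with $|(x^\eps)'(t)-G(t,x^\eps_t)|\le\eps$ almost everywhere.

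The function $D(t)\coloneqq\|(x^\eps-x^\delta)'\|_{L_p(0,t)}$ satisfies
\[
D(t)^p\le2^p(\eps+\delta)^p\tau+2^p\int_0^t\Omega(D(s))^p\d s.
\]
By Lemma \ref{lem:osg}, $x^\eps$ converges in $W^{1,p}(-h,\tau;\R^n)$ as $\eps\to0$. The limit is a solution, since $G$ is continuous. Any two solutions are prolongations with a common bound $M$, so the same inequality with $\eps=\delta=0$ shows that they agree near $0$.

Both arguments apply at $(t_0,x_{t_0})$. Hence any two solutions agree on their common domain, and their union is the maximal solution. Let $T_*$ be the right endpoint of its domain. If its derivative is bounded on $(0,T_*)$, then it is a solution on $[-h,T_*]$, and local existence forces $T_*=T$.
\end{proof}

\section{Two key estimates}\label{sec:key}

Problem \eqref{eq:sdd} is \eqref{eq:fde} with the continuous map $G(t,\psi)=g(t,\psi(0),\psi(r(\psi)))$. We treat this map first.

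\begin{lem}\label{lem:ev}
Assume (H1) and (H2), and let $0<\tau\le T$.
\begin{enumerate}
\item[(a)] For $x,y\in W^{1,p}(-h,\tau;\R^n)$ and $t\in[0,\tau]$ put $D(t)\coloneqq|x(0)-y(0)|+\|x'-y'\|_{L_p(-h,t)}$. If a compact interval $U\subseteq[-h,\tau]$ contains $t+r(x_t)$ and $t+r(y_t)$, then
\[
|G(t',x_t)-G(t',y_t)|\le C\big(D(t)+\omega_{x,U}(D(t))\big)\qquad(t'\in[0,T]),
\]
where $C$ depends only on $g,r,h,T,p$.
\item[(b)] If $\omega_{x,U}$ is $p$-Osgood, then so is $s\mapsto C(s+\omega_{x,U}(s))$ for every $C>0$.
\item[(c)] If $x\in\cP(\psi,M,\tau)$, then $\omega_{x,U}(s)\le\omega_{\psi,U\cap[-h,0]}(s)+Ms$, where $\omega_{\psi,\emptyset}\coloneqq0$. In particular, the Osgood points of $\psi$ and all points of $(0,\tau]$ are Osgood points of $x$.
\end{enumerate}
\end{lem}
\begin{proof}
The modulus $\omega\coloneqq\omega_{x,U}$ is subadditive, so $\omega(\lambda s)\le(1+\lambda)\omega(s)$ for $\lambda>0$. Let $u,v$ be the two delayed arguments. Both $\sup_{[-h,t]}|x-y|$ and $|u-v|$ are bounded by a constant times $D(t)$. Thus (a) follows from $|x(u)-y(v)|\le\omega(|u-v|)+|x(v)-y(v)|$. For (b), note that either $\omega=0$, or $s\le2\omega(s)/\omega(1)$ for $s\le1$. For (c), split an increment of $x$ at $0$ and use (b).
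\end{proof}

The second estimate extracts a modulus of continuity outside $\bigcup_\beta V_\beta$ from the Lipschitz bounds on the sets $V_\beta$. Note that $d_\psi(\beta)=\dist(\psi,V_\beta)$. A nearest point is obtained by keeping $\psi(0)$ and truncating $\psi'$ radially.

\begin{lem}\label{lem:tel}
Let $G\in\mathcal G_L$, $M\ge0$ and $\phi,\psi,\chi\in W$. If $d_\psi\le d_\phi$ and $d_\chi\le d_\phi$ on $[M,\infty)$, then
\[
|G(t,\psi)-G(t,\chi)|\le12\,C_GL(M)\,\Omega_\phi(\|\psi-\chi\|)\qquad(t\in[0,T]).
\]
\end{lem}
\begin{proof}
Let $s\coloneqq\|\psi-\chi\|>0$ and $\beta_\nu\coloneqq\max\{M,\beta_\phi(2^{-\nu}s)\}$ for $\nu\ge0$. Choose $\psi^\nu,\chi^\nu\in V_{\beta_\nu}$ within distance $2^{-\nu}s$ of $\psi$ and $\chi$, respectively. Then $\|\psi^0-\chi^0\|\le3s$. Moreover, $\psi^{\nu-1}$ and $\psi^\nu$ lie in $V_{\beta_\nu}$ and have distance at most $3\cdot2^{-\nu}s$, and likewise for $\chi$. Telescoping and continuity of $G$ give
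\[
|G(t,\psi)-G(t,\chi)|\le6C_G\sum_{\nu\ge0}2^{-\nu}s\,L(\beta_\nu)\le6C_GL(M)\sum_{\nu\ge0}2^{-\nu}s\,L(\beta_\phi(2^{-\nu}s)).
\]
Since $L\circ\beta_\phi$ is non-increasing, the $\nu$-th term of the last sum is at most twice its integral over $(2^{-\nu-1}s,2^{-\nu}s)$.
\end{proof}

\section{A rule that no function obeys}\label{sec:rule}

The converse parts of both theorems come from the next proposition. In its applications, $w$ is a component of $x'$. A rule tells the equation when to switch this component off and when to switch it on. Condition \eqref{eq:sep} will allow us to do the switching in a Lipschitz continuous way.

\begin{prop}\label{prop:rule}
Let $T_0>0$ and let $\omega_1,\omega_2,\dots$ be moduli, none of which is $p$-Osgood. For $j\ge1$ there exist
\begin{itemize}
\item indices $k(j)\to\infty$ and numbers $s_j,\gamma_j>0$ with $H_j\coloneqq\omega_{k(j)}(s_j)\to0$,
\item compact intervals $I_j\subseteq(0,T_0)$ with $\max I_{j+1}<\min I_j\to0$,
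\item non-zero continuous functions $\kappa_j\colon\R\to[0,1]$ supported in $I_j$,
\end{itemize}
with the following properties. Call a family of sets $P^0_j,P^1_j\subseteq I_j\times L_p(\R)$ a \textbf{rule} if
\begin{equation}\label{eq:sep}
\|w-\tilde w(\cdot+\tilde t-t)\|_{L_p(I_{j+1})}\ge\frac{s_j}{400}
\quad\text{for }(t,w)\in P_j^0,\ (\tilde t,\tilde w)\in P^1_j,\ |t-\tilde t|\le\gamma_j.
\end{equation}
Say that $w$ \textbf{obeys} the rule at level $j$ if, for $b\in\{0,1\}$, we have $w(t)=bH_j\kappa_j(t)$ for almost every $t$ with $(t,w)\in P^b_j$. Then:
\begin{enumerate}
\item[(a)] With $w^b\coloneqq b\sum_jH_j\kappa_j$, the sets $P_j^b\coloneqq I_j\times\{w;\ w=w^b\text{ on }(0,T_0)\}$ form a rule.
\item[(b)] There is a rule that no $w\in L_p(\R)$ obeys at all sufficiently large levels.
\end{enumerate}
\end{prop}

We shall use that, for an interval $J\subseteq[0,1]$ and $N\neq0$,
\begin{equation}\label{eq:osc}
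\Big|\int_J\cos(N\e^z)\d z\Big|\le\frac2{|N|}.
\end{equation}
This follows by substituting $y=\e^z$ and applying the second mean value theorem.

\subsection{Storing sequences in oscillations}

A \textbf{label} is a finitely supported sequence $\xi=(\xi_i)_{i\ge1}$ in $[0,\infty)$. Put $\eps_i\coloneqq2^{-i}/400$ and fix $k\ge1$. A \textbf{$k$-word} is a finite sequence of integers $\sigma=(\sigma_k,\dots,\sigma_m)$ with $m\ge k$, $\sigma_m=0$, and $\sigma_i\ge1$ for $k\le i<m$. For a label $\xi$ and $z\in[0,1)$, let $\sigma(z,\xi)$ be the $k$-word obtained by cutting the sequence $(\lfloor\xi_i+z\rfloor)_{i\ge k}$ after its first zero. Each set $\{z;\sigma(z,\xi)=\sigma\}$ is an interval, possibly empty, and
\begin{equation}\label{eq:near}
\sigma(z,\xi)=(\sigma_k,\dots,\sigma_m)\quad\Longrightarrow\quad|\xi_i-\sigma_i|<1\quad(k\le i\le m).
\end{equation}
We call $z$ \textbf{safe} for $\xi$ if $\dist(\xi_i+z,\Z)\ge\eps_i$ for all $i\ge k$. The unsafe points have measure at most $\sum_i2\eps_i=1/200$.

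A \textbf{$k$-code} assigns a frequency $N_\sigma>0$ to each $k$-word. It determines the partially defined function
\[
B(z,\xi)\coloneqq\begin{cases}1,&z\text{ is safe for }\xi\text{ and }\cos(N_{\sigma(z,\xi)}\e^z)\ge\frac1{10},\\
0,&z\text{ is safe for }\xi\text{ and }\cos(N_{\sigma(z,\xi)}\e^z)\le-\frac1{10}.\end{cases}
\]
A function $v\in L_p(0,1)$ \textbf{carries} $\xi$ if $v(z)=B(z,\xi)$ for almost every $z$ at which $B(z,\xi)$ is defined. The first lemma says that writing a label is stable. The second says that a label can be read from an inexact copy.

\begin{lem}\label{lem:write}
For every $k$-code and $M\ge k$ there is $\vartheta(M)>0$ with the following property. Let $k\le m\le M$ and let $\xi,\tilde\xi$ be labels with
\[
\xi_m\le\eps_m/2,\qquad\xi_i\le M\ \text{ and }\ |\xi_i-\tilde\xi_i|\le\eps_i/2\quad(k\le i\le m).
\]
If $|z-\tilde z|\le\vartheta(M)$, then $B(z,\xi)=B(\tilde z,\tilde\xi)$ whenever both are defined.
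\end{lem}
\begin{proof}
Since $z$ is safe and $\xi_m+z<1+\eps_m$, we have $\xi_m+z<1$. So $\sigma\coloneqq\sigma(z,\xi)$ ends no later than at index $m$, and it belongs to a finite set of words depending only on $M$. If $\vartheta(M)<\eps_i/2$ for all $i\le M$, then safety of $z$ also gives $\sigma(\tilde z,\tilde\xi)=\sigma$. It remains to require $\e N_\sigma\vartheta(M)<1/5$ for these finitely many words.
\end{proof}

\begin{lem}\label{lem:read}
Let a tolerance $\theta_\sigma\in(0,1/2]$ be given for each $k$-word $\sigma$. There is a $k$-code with the following property. Suppose that $v$ carries $\eta$, that $\tilde v$ carries $\tilde\eta$, that $|\tau|\le1/2$, and that
\[
\|v-\tilde v(\cdot+\tau)\|_{L_p(J)}\le1/100,\qquad\text{where }J\coloneqq[0,1)\cap[-\tau,1-\tau).
\]
Then there is $z\in J$ with $\sigma(z,\eta)=\sigma(z+\tau,\tilde\eta)\eqqcolon\sigma$ and $|\tau|<\theta_\sigma$.
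\end{lem}
\begin{proof}
Number the words by $l=1,2,\dots$ and choose frequencies with $N_{l+1}\ge4N_l$ and $\theta_lN_l\ge400\cdot4^l$. Suppose that the conclusion fails. Let $l=l(z)$ and $l'=l'(z)$ be the numbers of $\sigma(z,\eta)$ and $\sigma(z+\tau,\tilde\eta)$. For each $z\in J$ we have $l\neq l'$ or $|\tau|\ge\theta_l$. Since $1/2\le\e^\tau\le2$ and $|\e^\tau-1|\ge|\tau|/2$, in both cases
\[
|N_l\pm N_{l'}\e^\tau|\ge200\cdot4^{\max\{l,l'\}}.
\]
Put $\Phi(z)\coloneqq N_{l(z)}\e^z$, $\Psi(z)\coloneqq N_{l'(z)}\e^{z+\tau}$ and $f\coloneqq\cos\Phi\cos\Psi$. Then
\[
f^2-f=\tfrac14+\tfrac14\cos2\Phi+\tfrac14\cos2\Psi+\tfrac18\sum_\pm\cos2(\Phi\pm\Psi)-\tfrac12\sum_\pm\cos(\Phi\pm\Psi).
\]
The integral over $J$ of each of the six cosines has absolute value at most $1/100$. For the last four, apply \eqref{eq:osc} on the intervals where $(l,l')$ is constant and use $\sum_{l,l'}4^{-\max\{l,l'\}}<1$. For the first two, apply it on the intervals where $l$, respectively $l'$, is constant. Thus $\int_J(f^2-f)\ge|J|/4-0.02$.

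Let $Z\coloneqq\{z\in J;f(z)<-1/10\}$. We have $f^2-f\le2$ on $Z$ and $f^2-f\le0.11$ elsewhere. As $|J|\ge1/2$, it follows that $|Z|\ge0.07|J|-0.01\ge0.025$. On $Z$ the two factors of $f$ have opposite signs and absolute values above $1/10$. Remove those $z$ for which $z$ is unsafe for $\eta$ or $z+\tau$ is unsafe for $\tilde\eta$. This leaves a set of measure at least $0.015$ on which $|v(z)-\tilde v(z+\tau)|=1$ almost everywhere, contrary to the hypothesis.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rule}}

\emph{Step 1: scales and intervals.} Put $q_k\coloneqq\eps_k/8$. By monotonicity of $\omega_k$, there are constants $C_k$ with
\[
\sum_{\nu\ge0}\Big(\frac{\alpha q_k^\nu}{\omega_k(\alpha q_k^{\nu+1})}\Big)^p\le C_k\int_0^\alpha\frac{s^{p-1}}{\omega_k(s)^p}\d s\qquad(\alpha>0);
\]
compare the $\nu$-th term with the integral over $(\alpha q_k^{\nu+2},\alpha q_k^{\nu+1})$. As $\omega_k$ is not $p$-Osgood, we can choose $\alpha=\alpha_k$ so small that the sum is at most $2^{-k}T_0/6$ and $\omega_k(\alpha_k)\le1/k$.

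We divide the levels into groups by integers $0=j_0<j_1<\cdots$. For $j_{k-1}<j\le j_k$ put
\[
k(j)\coloneqq k,\quad s_j\coloneqq\alpha_kq_k^{\,j-j_{k-1}},\quad A_j\coloneqq s_j/q_k,\quad H_j\coloneqq\omega_k(s_j),\quad\ell_j\coloneqq(A_j/H_j)^p.
\]
Here $j_k$ is chosen, recursively, so large that
\begin{equation}\label{eq:jk}
\Lambda_ks_{j_k}\le\eps_k\alpha_{k+1}/4,\qquad\text{where }\Lambda_k\coloneqq2(4/\eps_k)^{j_k}.
\end{equation}
This is possible because the left-hand side is a constant multiple of $2^{-j_k}$. We have $A_{j_k+1}=\alpha_{k+1}$, and $A_{j+1}=s_j$ within a group. Hence $s_j\le A_{j+1}$ for all $j$. Also $H_j\to0$ and $\sum_j\ell_j\le T_0/6$. Put
\[
t_j\coloneqq2\ell_j+6\sum_{i>j}\ell_i,\qquad I_j\coloneqq[t_j-2\ell_j,t_j+3\ell_j],
\]
and choose $\kappa_j$ equal to $1$ on $[t_j-\ell_j,t_j+2\ell_j]$. Note that higher levels come earlier in time.

\medskip
\emph{Step 2: codes.} We choose a $k(j)$-code for each level $j$, with associated functions $B_j$ and $\vartheta_j$. All of them are taken from Lemma \ref{lem:read}. At level $1$ the tolerances are $1/2$. At level $j+1$, a word $\sigma$ ending at index $m$ has the tolerance
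\begin{equation}\label{eq:tol}
\theta_\sigma\coloneqq\min\Big\{\frac12,\ \frac{\ell_j}{\ell_{j+1}}\vartheta_j(M_\sigma)\Big\},\qquad M_\sigma\coloneqq m+\Lambda_{k(j)}+\max_i\sigma_i.
\end{equation}
Next choose $\delta_k>0$ with
\begin{equation}\label{eq:delta}
\delta_{k+1}\le\delta_k/2,\qquad6\delta_k\le\min_{j\le j_k+1}\ell_j,\qquad3\delta_k\le\ell_{j_k}\vartheta_{j_k}(k),
\end{equation}
and put $\gamma_j\coloneqq\eps_k\delta_k/(4\Lambda_k)\le\delta_k$, where $k=k(j)$.

Part (a) follows at once. Since $\gamma_j\le\ell_{j+1}$, the difference in \eqref{eq:sep} has absolute value $H_{j+1}$ on $[t_{j+1},t_{j+1}+\ell_{j+1}]$. Its norm is therefore at least $A_{j+1}\ge s_j$.

\medskip
\emph{Step 3: the rule for (b).} For $w\in L_p(\R)$ and $\tau\in\R$ write
\[
w_{j,\tau}(z)\coloneqq w(t_j+\tau+\ell_jz)/H_j.
\]
Fix $j$ and let $k=k(j)$. For a label $\eta$ define
\[
\rho_j(w,\eta,\tau)\coloneqq\frac{|\tau|}{\delta_k}+400\inf\big\{\|w_{j+1,\tau}-v\|_{L_p(0,1)};\ v\text{ carries }\eta\text{ in the code of level }j+1\big\},
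\]
and put
\[
\lambda_k(w)\coloneqq\Lambda_k\Big(1-\inf_{\eta,\tau}\rho_{j_k}(w,\eta,\tau)\Big)_+.
\]
Every pair $(\eta,\tau)$ with $\rho_j(w,\eta,\tau)<1$ yields an \textbf{instruction} $(\xi,\tau)$ for $w$ at level $j$, where
\[
\xi_i\coloneqq\begin{cases}\lambda_k(w),&\text{if }j=j_k\text{ and }i=k,\\ \eps_i\eta_i/4,&\text{otherwise.}\end{cases}
\]
If $j=j_k$ and there is no such pair, then $\lambda_k(w)=0$, and we give $w$ the \textbf{default instruction} $(\xi,\tau)=(0,0)$. So every $w$ has an instruction at level $j_k$, and all its instructions at that level satisfy $\xi_k=\lambda_k(w)$. Define
\[
P^b_j\coloneqq\{(t_j+\tau+\ell_jz,\,w);\ (\xi,\tau)\text{ is an instruction for }w\text{ at level }j,\ B_j(z,\xi)=b\}.
\]
Every instruction has $|\tau|<\delta_k\le\ell_j$, so $\kappa_j=1$ at all times occurring here. Consequently, if $w$ obeys at level $j$, then $w_{j,\tau}$ carries $\xi$ for each of its instructions $(\xi,\tau)$ at that level.

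\medskip
\emph{Step 4: verification of \eqref{eq:sep}.} Let $(t,w)\in P_j^0$ and $(\tilde t,\tilde w)\in P^1_j$ arise from $\xi,\tau,z$ and $\tilde\xi,\tilde\tau,\tilde z$. Put $k=k(j)$ and $\tau_0\coloneqq\tilde t-t$. Suppose that $|\tau_0|\le\gamma_j$ and that the inequality in \eqref{eq:sep} fails. Rescaling gives
\begin{equation}\label{eq:close}
\|w_{j+1,u}-\tilde w_{j+1,u+\tau_0}\|_{L_p(0,1)}\le\frac{s_j}{400A_{j+1}}\le\frac1{400}\qquad(|u|\le2\delta_k).
\end{equation}
The number $\tau^*\coloneqq\ell_j(\tilde z-z)=\tau_0+\tau-\tilde\tau$ satisfies $|\tau^*|\le3\delta_k$. We show that $B_j(z,\xi)=B_j(\tilde z,\tilde\xi)$, which is a contradiction.

First let $j=j_k$. By \eqref{eq:close} and \eqref{eq:jk}, for all labels $\eta$ and $|u|\le2\delta_k$,
\[
|\rho_j(w,\eta,u)-\rho_j(\tilde w,\eta,u+\tau_0)|\le\frac{\gamma_j}{\delta_k}+\frac{s_j}{\alpha_{k+1}}\le\frac{\eps_k}{2\Lambda_k}.
\]
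For $|u|>2\delta_k$ both values of $\rho_j$ are at least $1$. Therefore
\begin{equation}\label{eq:flag}
|\xi_k-\tilde\xi_k|=|\lambda_k(w)-\lambda_k(\tilde w)|\le\eps_k/2.
\end{equation}
If one of the two instructions is the default one, then $\xi_k\le\eps_k/2$. Moreover $|z-\tilde z|\le\vartheta_j(k)$ by \eqref{eq:delta}. Lemma \ref{lem:write} with $m=M=k$ gives the contradiction.

Now let $j$ be arbitrary, and let the instructions come from pairs $(\eta,\tau)$ and $(\tilde\eta,\tilde\tau)$. There are functions $v,\tilde v$ carrying $\eta,\tilde\eta$ within distance $1/400$ of $w_{j+1,\tau}$ and $\tilde w_{j+1,\tilde\tau}$, respectively. We have
\[
\tilde w_{j+1,\tau+\tau_0}=\tilde w_{j+1,\tilde\tau}(\cdot+\tau^*/\ell_{j+1}),\qquad|\tau^*|/\ell_{j+1}\le1/2.
\]
By \eqref{eq:close}, the functions $v$ and $\tilde v(\cdot+\tau^*/\ell_{j+1})$ have distance at most $3/400$ on their common domain. Lemma \ref{lem:read} provides a common word $\sigma$ of $\eta$ and $\tilde\eta$, ending at some index $m$, with $|\tau^*|<\ell_{j+1}\theta_\sigma$. By \eqref{eq:near},
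\[
\xi_m\le\eps_m/4,\qquad\xi_i\le M_\sigma\ \text{ and }\ |\xi_i-\tilde\xi_i|\le\eps_i/2\quad(k(j+1)\le i\le m).
\]
If $k(j+1)\neq k$, then $j=j_k$, and the last two bounds hold for $i=k$ as well, by $\lambda_k\le\Lambda_k$ and \eqref{eq:flag}. Finally $|z-\tilde z|\le\vartheta_j(M_\sigma)$ by \eqref{eq:tol}. Lemma \ref{lem:write} again gives the contradiction.

\medskip
\emph{Step 5: no function obeys.} Suppose that $w$ obeys at all levels $j\ge j_k$, for some $k$. Let $j\ge j_k$ and let $(\eta,\tau)$ be an instruction for $w$ at level $j+1$. Then $w_{j+1,\tau}$ carries $\eta$ and $|\tau|<\delta_{k(j+1)}$. Hence $\rho_j(w,\eta,\tau)=|\tau|/\delta_{k(j)}<1$, and $(\eta,\tau)$ yields an instruction at level $j$. If $j=j_i$ for some $i$, then even $\rho_j(w,\eta,\tau)<1/2$, so the $i$-th entry of the new label is at least $\Lambda_i/2$.

For $K>k$, start with any instruction at level $j_K$ and descend in this way to an instruction $(\xi^K,\tau^K)$ at level $j_k$. For $k\le i<K$, the $i$-th entry is at least $\Lambda_i/2$ at level $j_i$. Afterwards it is multiplied by $\eps_i/4$ fewer than $j_i$ times. Thus
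\[
\xi^K_i\ge1\qquad(k\le i<K).
\]
The functions $w_{j_k,\tau^K}$ carry $\xi^K$, and they are translates of each other by at most $1/2$. By Lemma \ref{lem:read}, the labels $\xi^{k+1}$ and $\xi^K$ have a common word. As a word of $\xi^K$, it ends at an index $m\ge K$. As a word of $\xi^{k+1}$, it ends no later than at the first $i\ge k$ with $\xi^{k+1}_i=0$. For large $K$ this is impossible.\qed

\section{Admissible pre-histories for state-dependent delay equations}\label{sec:sdd}

We begin with the positive part of Theorem \ref{thm:A}. The perturbed pre-histories in the following statement need no regularity beyond $W$.

\begin{thm}\label{thm:pos}
Assume (H1) and (H2). Let $\phi\in W$ be such that all points of $(-h,0]\cup\{r(\phi)\}$ are Osgood points. Then \eqref{eq:sdd} has exactly one solution $x$ on $[-h,T]$. If $y^\nu$ are solutions on $[-h,T]$ with pre-histories $\phi^\nu\to\phi$ in $W$, then $y^\nu\to x$ in $W^{1,p}(-h,T;\R^n)$.
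\end{thm}
\begin{proof}
Suppose that $r(\psi)$ is an Osgood point of $\psi\in W$. By \eqref{eq:unif}, for small $\tau$ all delayed arguments $t+r(x_t)$ with $x\in\cP(\psi,M,\tau)$ and $t\le\tau$ lie in a prescribed neighbourhood of $r(\psi)$. So Lemma \ref{lem:ev} yields (O) at $(t_0,\psi)$ for every $t_0<T$. This applies to $\psi=\phi$. It also applies to $\psi=x_{t_0}$ for a solution $x$ on $[-h,t_0]$ with $t_0>0$, by Lemma \ref{lem:ev}(c) and because $t_0+r(x_{t_0})>-h$. Theorem \ref{thm:abs} provides a unique maximal solution.

For any solution $y$, (H1) shows that $m(t)\coloneqq\max_{[-h,t]}|y|$ satisfies $m(t)\le m(0)+C\int_0^t(1+m)$. By Gronwall's inequality and the equation, $y'$ is bounded for positive times in terms of $g$, $T$ and $m(0)$. Hence $x$ exists on $[-h,T]$, and the derivatives of $x$ and of all $y^\nu$ have a common bound $M$ on $(0,T)$.

Let $D_\nu$ be the function $D$ of Lemma \ref{lem:ev} for $x$ and $y^\nu$. Then
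\begin{equation}\label{eq:equi}
0\le D_\nu(t)-D_\nu(s)\le\|x'-(y^\nu)'\|_{L_p(s,t)}\le2M(t-s)^{1/p}\qquad(0\le s\le t\le T).
\end{equation}
Since $D_\nu(0)\to0$, there is a largest $t_0\in[0,T]$ with $D_\nu(t_0)\to0$. Suppose that $t_0<T$. The point $t_0+r(x_{t_0})$ is an Osgood point of $x$; let $U$ be a corresponding neighbourhood. By \eqref{eq:equi} and (H2), there is $\tau>0$ such that $U$ contains $t+r(x_t)$ and $t+r(y^\nu_t)$ for all $t\in[t_0,t_0+\tau]$ and all large $\nu$. For these, Lemma \ref{lem:ev} and \eqref{eq:equi} give
\[
D_\nu(t)^p\le2^pD_\nu(t_0)^p+2^p\int_{t_0}^t\Omega(D_\nu(s))^p\d s
\]
with the $p$-Osgood modulus $\Omega(s)=C(s+\omega_{x,U}(s))$. Lemma \ref{lem:osg} implies $D_\nu(t_0+\tau)\to0$, a contradiction.
\end{proof}

The functional $r$ has no time argument, whereas a rule depends on time. For the converse we therefore let the solution first write a signal from which $r$ can read the time.

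\begin{lem}\label{lem:clock}
Let $0<T_0\le1$ and let $\mu\colon[0,T_0]\to[0,\infty)$ be non-decreasing with $\mu(0+)=0$. There is a continuous $c\colon\R\to\R$, vanishing outside $[0,T_0]$, with
\[
\|c-c(\cdot+\tau)\|_{L_p(0,T_0)}\ge\mu(\tau)\qquad(0\le\tau\le T_0).
\]
\end{lem}
\begin{proof}
Take continuous $\chi_\nu\colon\R\to[0,1]$, $\nu\ge1$, with disjoint supports in $(0,T_0)$, such that $\chi_\nu=1$ near a compact interval $J_\nu$ of positive length. Choose $\tau_\nu\downarrow0$ in $(0,T_0]$ with $\chi_\nu=1$ on $J_\nu+[0,\tau_\nu]$ and $\mu(\tau_\nu)\le2^{-\nu}|J_\nu|/4$. By \eqref{eq:osc}, for $N_\nu$ large enough,
\[
\int_{J_\nu}\big(\cos(N_\nu\e^t)-\cos(N_\nu\e^{t+\tau})\big)^2\d t\ge|J_\nu|/2\qquad(\tau_{\nu+1}\le\tau\le\tau_\nu).
\]
Let $c(t)\coloneqq\sum_\nu2^{-\nu}\chi_\nu(t)\cos(N_\nu\e^t)$. For these $\tau$, the $L_1(0,T_0)$-norm of $c-c(\cdot+\tau)$, and hence its $L_p$-norm, is at least $2^{-\nu}|J_\nu|/4\ge\mu(\tau)$. On $[\tau_1,T_0]$ the $L_p$-norm is a continuous function of $\tau$. It is positive, since $c=c(\cdot+\tau)$ on $(0,T_0)$ would force $c=0$. So a sufficiently large multiple of $c$ has the required property.
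\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Theorem \ref{thm:pos} shows that (i) implies (ii) and (iii), and it proves the last assertion. Now let $a\in(-h,0]$ not be an Osgood point of $\phi$. We show that (ii) and (iii) both fail.

Put $\eps\coloneqq(a+h)/2$ and fix $T_0>0$ with $3T_0<\min\{1,T,\eps\}$. Let $U_k\coloneqq[a-\eps/k,a+\eps/k]\cap[-h,0]$, and apply Proposition \ref{prop:rule} to $\omega_k\coloneqq\omega_{\phi,U_k}$. Choose $u_j^0,u_j^1\in U_{k(j)}$ with
\[
|u^1_j-u^0_j|\le s_j,\qquad|\phi(u^1_j)-\phi(u^0_j)|=H_j.
\]
Let $\mu(\tau)-\tau$ be the supremum of $|u_j^b-u_i^{\tilde b}|$ over all $b,\tilde b\in\{0,1\}$ and all $i,j$ such that either $i\neq j$ and $\dist(I_i,I_j)\le\tau$, or $i=j$ and $\gamma_j\le\tau$. Here $\sup\emptyset\coloneqq0$. Any fixed index is excluded for small $\tau$, and $u_j^b\to a$. Hence $\mu(0+)=0$. Take $c$ from Lemma \ref{lem:clock} and, with the first unit vector $e_1$, define
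\[
g(t,y,v)\coloneqq\Big(c(t)+\sum_j\kappa_j(t-2T_0)\min\{|v-\phi(u_j^0)|,H_j\}\Big)e_1.
\]
The summands have disjoint supports in time and $H_j\to0$, so (H1) holds.

Let $X$ be the set of $x\in W^{1,p}(-h,T;\R^n)$ with $x_0=\phi$ and $x'=ce_1$ on $(0,2T_0)$. For $x\in X$, let $w_x\in L_p(\R)$ be the first component of $x'(2T_0+\cdot)$, extended by zero. Given a rule, we prescribe
\begin{equation}\label{eq:r}
r(x_{2T_0+t})\coloneqq u^b_j-2T_0-t\qquad\text{whenever }x\in X\text{ and }(t,w_x)\in P^b_j.
\end{equation}
Consider two such prescriptions, with data $x,t,j,b$ and $\tilde x,\tilde t,i,\tilde b$. Since $3T_0<h$,
\[
\Delta\coloneqq\|x_{2T_0+t}-\tilde x_{2T_0+\tilde t}\|\ge\|x'-\tilde x'(\cdot+\tilde t-t)\|_{L_p(0,2T_0+t)},
\]
and the same holds with the roles exchanged. Lemma \ref{lem:clock} therefore gives $\Delta\ge\mu(|t-\tilde t|)\ge|t-\tilde t|$. If $i=j$, $b\neq\tilde b$ and $|t-\tilde t|\le\gamma_j$, then $\Delta\ge s_j/400$ by \eqref{eq:sep}, because $I_{j+1}$ lies to the left of $t$ and $\tilde t$. In this case the prescribed values differ by at most $|t-\tilde t|+s_j\le401\Delta$. In all other cases they differ by at most $\mu(|t-\tilde t|)\le\Delta$.

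Thus \eqref{eq:r} defines a $401$-Lipschitz function on a subset of $W$, with values in the interval $[a-\eps-3T_0,0]\subseteq(-h,0]$. Extend it to $W$ by McShane's formula \cite{M34}, $\psi\mapsto\inf_\chi(r(\chi)+401\|\psi-\chi\|)$, and truncate to this interval. The resulting $r$ satisfies (H2) and $r>-h$.

Every solution of \eqref{eq:sdd} lies in $X$. For $x\in X$ and $(t,w_x)\in P^b_j$, the right-hand side of \eqref{eq:sdd} at time $2T_0+t$ equals $bH_j\kappa_j(t)e_1$. So for every solution $x$, the function $w_x$ obeys the rule at all levels. With the rule from Proposition \ref{prop:rule}(b), there is no solution. With the rule from (a), the two elements of $X$ with $x'=(c+w^b(\cdot-2T_0))e_1$ on $(0,T)$, $b\in\{0,1\}$, are distinct solutions.
\end{proof}

\section{Admissible pre-histories for functional differential equations}\label{sec:fde}

\begin{proof}[Proof of Theorem \ref{thm:B}]
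(a) The functions to be compared in the hypothesis of Theorem \ref{thm:abs} are segments of prolongations of $\phi$ with a common derivative bound $M'$ for positive times. Each such segment $\psi$ satisfies $d_\psi\le d_\phi$ on $[M',\infty)$. Since $\Omega_\phi$ is concave, Lemma \ref{lem:tel} yields (O) with $\tau\le1$ and $\Omega=24\,C_GL(M')\Omega_\phi$. Now apply Theorem \ref{thm:abs}.

(b) Let $\varphi\coloneqq\phi|_{[a,0]}$. We first find a measurable $f$ with $0\le f\le L\circ\beta_\varphi$ such that $\omega(s)\coloneqq\int_0^sf$ is finite and not $p$-Osgood. If $\Omega_\varphi$ is finite, take $f=L\circ\beta_\varphi$. Otherwise $L\circ\beta_\varphi$ is not integrable at $0$, so there are disjoint intervals $J_\nu\subseteq(0,4^{-\nu})$, $\nu\ge0$, over which its integral equals $2^{-\nu}$. Let $f$ equal $L\circ\beta_\varphi$ on their union and $0$ elsewhere. Then $\sqrt s/2\le\omega(s)\le2$ for $s\le1$, which suffices.

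Apply Proposition \ref{prop:rule} with $\omega_k\coloneqq\omega$ for all $k$ and $T_0\coloneqq\min\{T,a+h\}$. Let $X$ be the set of $x\in W^{1,p}(-h,T;\R^n)$ with $x_0=\phi$. Let $w_x$ be the first component of $x'$, extended by zero. Given a rule, put
\begin{align*}
\Delta_j(t,\psi)&\coloneqq\inf\Big\{400\|\psi-y_{t'}\|+\frac{s_j}{\gamma_j}|t-t'|;\ y\in X,\ (t',w_y)\in P^0_j\Big\},\\
G(t,\psi)&\coloneqq\sum_j\kappa_j(t)\,\omega\big(\min\{\Delta_j(t,\psi),s_j\}\big)e_1.
\end{align*}
The summands are continuous, have disjoint supports in time and are bounded by $H_j\to0$. So $G$ is continuous.

Each segment $y_{t'}$ in the infimum contains a translate of $\varphi$. Hence $\Delta_j(t,\psi)\ge d_\varphi(\beta)$ for $\psi\in V_\beta$. For $s>d_\varphi(\beta)$ we have $\beta_\varphi(s)\le\beta$ and so $f(s)\le L(\beta)$. Thus $s\mapsto\omega(\min\{s,s_j\})$ is $L(\beta)$-Lipschitz on $[d_\varphi(\beta),\infty)$. It follows that $G\in\mathcal G_L$, with $C_G=400$.

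Let $x\in X$. If $(t,w_x)\in P_j^0$, then $\Delta_j(t,x_t)=0$. If $(t,w_x)\in P^1_j$, then $\Delta_j(t,x_t)\ge s_j$ by \eqref{eq:sep}, since $I_{j+1}\subseteq(t'-h,t')$ for all $t'\in I_j$. Therefore $G(t,x_t)=bH_j\kappa_j(t)e_1$ whenever $(t,w_x)\in P_j^b$.

Any solution on $[-h,T_1]$ extends by a constant to some $x\in X$, and $w_x$ then obeys the rule at all levels with $I_j\subseteq(0,T_1)$. For the rule from Proposition \ref{prop:rule}(b), this is impossible. For the rule from (a), the two elements of $X$ with $x'=w^be_1$ on $(0,T)$ are distinct solutions.
\end{proof}

\begin{rem}\label{rem:B}
(a) If $|\phi'|\le M$ on $(-h,a)$ and $\varphi=\phi|_{[a,0]}$, then $\beta_\varphi\le\beta_\phi\le\max\{M,\beta_\varphi\}$. Hence $\Omega_\varphi\le\Omega_\phi\le L(M)\Omega_\varphi$. For such $\phi$, $L$-admissibility is thus equivalent to local existence for all $G\in\mathcal G_L$, and also to uniqueness for all $G\in\mathcal G_L$.

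(b) For every $L$ there are $L$-admissible functions that are not Lipschitz continuous. Let $|\phi'|$ take the values $\nu=1,2,\dots$ on sets of positive measure and vanish elsewhere. Make these sets so small that $d_\phi(\nu)\le\exp(-L(\nu+1)^p)$ for all $\nu$. For $d_\phi(\nu+1)\le s<d_\phi(\nu)$ we get $L(\beta_\phi(s))\le|\log s|^{1/p}$. So $\Omega_\phi(s)=O(s|\log s|^{1/p})$ as $s\to0$, and $\Omega_\phi$ is $p$-Osgood.

(c) If $\varphi=\phi|_{[a,0]}$ is not Lipschitz continuous, then $L\coloneqq1+1/d_\varphi$ gives $\Omega_\varphi=\infty$. So no such pre-history works for the whole class $\bigcup_L\mathcal G_L$ at once, even for local existence alone.
\end{rem}

\section{Applications}\label{sec:app}

\subsection{The critical Sobolev space}

\begin{cor}
Let $p=2$. Under (H1) and (H2), problem \eqref{eq:sdd} has exactly one solution for every $\phi\in H^{3/2}(-h,0;\R^n)$. There is a log-Lipschitz $\phi\in\bigcap_{q<3/2}H^q(-h,0;\R^n)$ for which one such problem has no solution and another has two.
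\end{cor}
\begin{proof}
The first part rests on the almost Lipschitz embedding of Brezis and Wainger \cite{BW80}, which is elementary in this case. Extend $\phi$ to an element of $H^{3/2}(\R;\R^n)$. Fourier inversion and the Cauchy--Schwarz inequality give, for $0<s\le1/2$,
\[
|\phi(t+s)-\phi(t)|^2\le C\|\phi\|_{H^{3/2}}^2\int_\R\frac{\min\{s^2\zeta^2,4\}}{(1+|\zeta|)^3}\d\zeta\le C'\|\phi\|_{H^{3/2}}^2\,s^2|\log s|.
\]
So every point of $[-h,0]$ is an Osgood point.

For the second part let $\phi(t)=(t-a)\log|t-a|\,e_1$ with $a\in(-h,0)$. Its modulus on any neighbourhood of $a$ is comparable to $s|\log s|$ for small $s$, so $a$ is not an Osgood point. On bounded intervals, $\|\phi'(\cdot+\tau)-\phi'\|_{L_2}=O(|\tau|^{1/2})$. Hence $\phi\in H^q$ for all $q<3/2$. Now apply Theorem \ref{thm:A}.
\end{proof}

The threshold for uniqueness is already visible in one explicit autonomous equation.

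\begin{example}
Let $n=1$, $h=2$ and $x'(t)=x(t+r(x_t))$, where $r(\psi)$ is the truncation to $[-3/2,0]$ of
\[
-\tfrac32-\psi(-\tfrac12)+\|\psi'-1\|_{L_p(-1/2,0)}.
\]
Let $\gamma>0$ and $\omega(s)=s|\log s|^\gamma$. Choose $\phi$ with $\phi(t)=t$ on $[-1/2,0]$ and $\phi(-1+s)=1+\omega(s)$ for small $s\ge0$, and Lipschitz continuous on the remaining intervals. For $\gamma\le1/p$ the solution is unique by Theorem \ref{thm:pos}. With $D(t)\coloneqq\|x'-1\|_{L_p(0,t)}$, the equation reads $x'=1+\omega(D)$ for small $t$. One local solution is $x(t)=t$. For $\gamma>1/p$, a second one is given by $\int_0^{D(t)}ps^{p-1}\omega(s)^{-p}\d s=t$.
\end{example}

\subsection{Generic pre-histories for a fixed equation}

Theorem \ref{thm:A} fixes the pre-history and varies the equation. In the opposite situation, a category argument in the manner of Lasota and Yorke \cite{LY73} applies.

\begin{cor}
For fixed $g,r$ with (H1) and (H2), problem \eqref{eq:sdd} has exactly one solution for all $\phi$ in a dense $G_\delta$-subset of $W$.
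\end{cor}
\begin{proof}
Let $O_\nu$ be the set of those $\phi$ having an open neighbourhood such that any two solutions with pre-histories in it have distance at most $1/\nu$ in $W^{1,p}(-h,T;\R^n)$. This set is open. By Theorem \ref{thm:pos} it contains the Lipschitz functions, which are dense in $W$. So $\bigcap_\nu O_\nu$ is a dense $G_\delta$-set, and uniqueness holds on it. If Lipschitz pre-histories converge to a point $\phi$ of this set, then their solutions form a Cauchy sequence. The limit is a solution with pre-history $\phi$.
\end{proof}

\section{Further comments on the hypotheses}

(a) The point $-h$ cannot be added to condition (i) of Theorem \ref{thm:A} as a necessary condition for uniqueness, even if $r(\phi)=-h$ is allowed. Let $p=2$ and $\phi(s)=(s+h)^{2/3}e_1$, so that $-h$ is not an Osgood point. Any solution has Lipschitz constant $O(t^{-1/3})$ on $[t-h,t]$. For two solutions, Lemma \ref{lem:ev}(a) gives $(D^2)'\le Ct^{-2/3}D^2$, and hence $D=0$. We do not characterise the case in which $r(\phi)=-h$ and $-h$ is the only point that is not an Osgood point. Theorem \ref{thm:B} leaves the analogous endpoint case open.

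(b) If $r$ is Lipschitz continuous for the supremum norm, then (H2) holds with $p=1$. Osgood's classical condition $\int_0\d s/\omega(s)=\infty$ then suffices for uniqueness, and existence already follows from Schauder's theorem. The failure of existence is thus a feature of the larger class of delay functionals that the Sobolev setting admits.

(c) The equations in the proof of Theorem \ref{thm:A} depend on $\phi$, and $g$ depends on time. An individual equation may well admit more pre-histories, as in \cite{W74,R09,R26}.

\section{Conclusion}\label{sec:con}

Apart from an effect at the left endpoint of the history interval, the pre-histories for which the $H^1$-theory of state-dependent delay equations holds are exactly those satisfying a local $2$-Osgood condition. The same condition decides existence and uniqueness, although the state space is finite-dimensional. For general functional differential equations, the local modulus is replaced by $\Omega_\phi$, which is computed from the Lipschitz constants of the right-hand side and the distribution of $|\phi'|$.

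\begin{thebibliography}{99}

\bibitem{A26} B.~Aigner. Evolutionary boundary delay equations. arXiv:2607.10307.

\bibitem{AW24} B.~Aigner and M.~Waurick. A quick guide to ordinary state-dependent delay differential equations. arXiv:2410.20613.

\bibitem{AW25} B.~Aigner and M.~Waurick. Evolutionary equations with state-dependent delay. arXiv:2511.14883.

\bibitem{BW80} H.~Brezis and S.~Wainger. A note on limiting cases of Sobolev embeddings and convolution inequalities. \emph{Comm. Partial Differential Equations} 5, 773--789, 1980.

\bibitem{Di50} J.~Dieudonn\'e. Deux exemples singuliers d'\'equations diff\'erentielles. \emph{Acta Sci. Math. (Szeged)} 12, 38--40, 1950.

\bibitem{D63} R.~D.~Driver. Existence theory for a delay-differential system. \emph{Contributions to Differential Equations} 1, 317--336, 1963.

\bibitem{FW} J.~Frohberg and M.~Waurick. State-dependent delay differential equations on $H^1$. arXiv:2308.04730.

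\bibitem{G75} A.~N.~Godunov. Peano's theorem in Banach spaces. \emph{Funct. Anal. Appl.} 9, 53--55, 1975.

\bibitem{HT97} F.~Hartung and J.~Turi. On differentiability of solutions with respect to parameters in state-dependent delay equations. \emph{J. Differential Equations} 135, 192--237, 1997.

\bibitem{LY73} A.~Lasota and J.~A.~Yorke. The generic property of existence of solutions of differential equations in Banach space. \emph{J. Differential Equations} 13, 1--12, 1973.

\bibitem{LN05} J.~R.~Lee and A.~Naor. Extending Lipschitz functions via random metric partitions. \emph{Invent. Math.} 160, 59--95, 2005.

\bibitem{MNP94} J.~Mallet-Paret, R.~D.~Nussbaum and P.~Paraskevopoulos. Periodic solutions for functional differential equations with multiple state-dependent time lags. \emph{Topol. Methods Nonlinear Anal.} 3, 101--162, 1994.

\bibitem{M34} E.~J.~McShane. Extension of range of functions. \emph{Bull. Amer. Math. Soc.} 40, 837--842, 1934.

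\bibitem{N18} J.~Nishiguchi. Theory of well-posedness for delay differential equations via prolongations and $C^1$-prolongations: its application to state-dependent delay. arXiv:1810.05890.

\bibitem{O98} W.~F.~Osgood. Beweis der Existenz einer L\"osung der Differentialgleichung $dy/dx=f(x,y)$ ohne Hinzunahme der Cauchy-Lipschitz'schen Bedingung. \emph{Monatsh. Math. Phys.} 9, 331--345, 1898.

\bibitem{R09} A.~V.~Rezounenko. Differential equations with discrete state-dependent delay: uniqueness and well-posedness in the space of continuous functions. \emph{Nonlinear Anal.} 70, 3978--3986, 2009.

\bibitem{R26} A.~Rezounenko. On the non-uniqueness of continuous solutions to differential equations with a discrete state-dependent delay. arXiv:2604.10265.

\bibitem{S03} S.~Shkarin. On Osgood theorem in Banach spaces. \emph{Math. Nachr.} 257, 87--98, 2003.

\bibitem{Wa03} H.-O.~Walther. The solution manifold and $C^1$-smoothness for differential equations with state-dependent delay. \emph{J. Differential Equations} 195, 46--65, 2003.

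\bibitem{WY71} S.~Watanabe and T.~Yamada. On the uniqueness of solutions of stochastic differential equations II. \emph{J. Math. Kyoto Univ.} 11, 553--563, 1971.

\bibitem{W70} E.~Winston. Uniqueness of the zero solution for delay differential equations with state dependence. \emph{J. Differential Equations} 7, 395--405, 1970.

\bibitem{W74} E.~Winston. Uniqueness of solutions of state dependent delay differential equations. \emph{J. Math. Anal. Appl.} 47, 620--625, 1974.

\bibitem{Y95} V.~I.~Yudovich. Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid. \emph{Math. Res. Lett.} 2, 27--38, 1995.

\end{thebibliography}
\end{document}
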